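# Large deviations for the generating function of the higher order Airy point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for the higher order Airy point processes of every order, and we find the exponential rate of their gap probabilities on any finite union of intervals. The rate is the value of an obstacle problem for fields of $n\times n$ Hermitian matrices that commute with their derivatives. For $n=2$ we reduce it to a problem for two scalar functions, and we compute the lower tail of the finite temperature distribution in closed form.

## 1. Introduction

The Airy point process of order $n\ge1$ is the determinantal process $\zeta_1>\zeta_2>\cdots$ with kernel
$$K_n(x,y)=\int_0^\infty \mathrm{Ai}_n(x+t)\mathrm{Ai}_n(y+t)\,dt,\qquad \mathrm{Ai}_n(x)=\frac1\pi\int_0^\infty\cos\Big(\frac{\lambda^{2n+1}}{2n+1}+x\lambda\Big)d\lambda .$$
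It arises for the momenta of fermions in flat traps [16] and for multicritical random partitions [3]. Cafasso and Tarricone [8] related its generating function
$$F_n(\vec x,\vec\alpha)=\mathbb E\prod_{j=1}^k(1-\alpha_j)^{\#(x_j,x_{j-1})},\qquad +\infty=x_0>x_1>\dots>x_k,$$
to a vector-valued Painlevé II hierarchy. We determine the exponential order of such generating functions when the intervals are dilated and the weights are zero, exponentially small or exponentially large. This gives the cost of every macroscopic rearrangement of the particles.

For $n=1$ this cost is a logarithmic energy. It was predicted in [10], and the large deviation principle was proved by Zhong [20]; see [17] for the Airy line ensemble. The related lower tail of the KPZ equation is in [18], and large gap expansions on several intervals are in [5, 9, 15]. These works use the Coulomb gas, the stochastic Airy operator or a $2\times2$ Riemann–Hilbert problem. For $n\ge2$, the large gap results known to us concern a single half-line, with weight zero [7] or with a fixed weight [19].

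We allow lower order terms, as in [7]. Fix an even monic real polynomial $P$ of degree $2n$ and a large parameter $N$, and put $\theta(\lambda;z)=\int_0^\lambda P+z\lambda$. The function $e^{iN\theta}$ decays along the rays $\Sigma_k$ of argument $\pi\frac{4k+1}{4n+2}$, $0\le k\le 2n$. Let
$$V=\Big\{c=\sum_kc_k[k]\in\mathbb C^{2n+1}:\sum_k c_k=0\Big\},\qquad \varphi_c(z)=\sqrt{\frac N{2\pi}}\sum_kc_k\int_{\Sigma_k}e^{iN\theta(\lambda;z)}d\lambda .$$
A contour from the direction $\Sigma_j$ to the direction $\Sigma_k$ is identified with $[k]-[j]$. The contours in the upper half-plane span $W=\{c\in V:c_k=0\text{ for }k>n\}$. We fix a basis of $W$ starting with $\gamma=[0]-[n]$, so that $W=\mathbb C^n$ and $\gamma=e_1$.

Let $(\xi_j)$ be the determinantal process with kernel
$$K(x,y)=\frac N{2\pi}\int_0^\infty\varphi_\gamma(x+t)\varphi_\gamma(y+t)\,dt,$$
and set
$$Z_N(f)=\mathbb E\exp\Big(N\sum_jf(\xi_j)\Big).$$
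For $P=\lambda^{2n}$ and $N=r^{1+1/(2n)}$ we have $\xi_j=\zeta_j/r$.

To state the results we need a reference field. Let $\lambda_j(z)$ be the roots of $P+z$, and let $\Theta_j=i\theta(\lambda_j;z)$. Let $\Omega$ be the set of non-real $z$ for which the $2n$ numbers $\Theta_j$ have distinct real parts and distinct imaginary parts. It is open and has full measure. For $z\in\Omega$, the steepest descent contours through the $\lambda_j$ form a basis of $V$.

Define the Hermitian $n\times n$ matrix $S_0(z)$ as follows: its spectral subspace for $(-\infty,t]$ consists of those $c\in W$ that involve only contours with $\operatorname{Re}\Theta_j\le t$. By Proposition 4.1, $S_0$ extends to a locally Lipschitz function on $\mathbb C$, with eigenvalues $\operatorname{Re}\Theta_j$, $\operatorname{Im}\lambda_j>0$.

For Hermitian $S$ and $c\ne0$, let
$$\ell_c(S)=\lim_{N\to\infty}N^{-1}\log|e^{NS}c| .$$
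This is the largest eigenvalue of $S$ whose eigenspace is not orthogonal to $c$. All matrix norms are Hilbert–Schmidt norms.

**Definition 1.1.** A locally bounded Hermitian field $S\in H^1_{\rm loc}(\mathbb C)$ is *admissible* for $f$ if $S=S_0$ outside a compact set and
$$[S,\nabla S]=0\ \text{ a.e. on }\mathbb C,\qquad \ell_\gamma(S(x))\le-\tfrac12f(x)\ \text{ for a.e. }x\in\mathbb R .$$
We put
$$\Lambda(f)=\frac1{2\pi}\inf_{S\text{ admissible}}\int_{\mathbb C}\big(|\nabla S|^2-|\nabla S_0|^2\big).$$

**Theorem 1.2.** *Let $f:\mathbb R\to[-\infty,\infty)$ be bounded above, zero near $-\infty$ and nonpositive near $+\infty$, with $e^f$ continuous outside a finite set. Then $\Lambda(f)$ is finite and*
$$\lim_{N\to\infty}N^{-2}\log Z_N(f)=\Lambda(f).$$

**Theorem 1.3.** *The measures $\nu_N=N^{-1}\sum_j\delta_{\xi_j}$ satisfy a large deviation principle in the vague topology, with speed $N^2$ and good convex rate function*
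$$I(\nu)=\sup_{f\in C_c^\infty}\Big(\int f\,d\nu-\Lambda(f)\Big).$$
*The only zero of $I$ is $\nu_0=\lim_N N^{-1}K(x,x)\,dx$.*

**Corollary 1.4.** *Let $P=\lambda^{2n}$ and $N=r^{1+1/(2n)}$.*

*(a) If $A$ is a finite union of intervals, bounded from below, then*
$$\lim_{r\to\infty} r^{-2-1/n}\log\mathbb P(\text{no }\zeta_j\text{ in }rA)=\Lambda(-\infty\cdot\mathbf 1_A).$$
*This number is negative if the interior of $A$ meets $(-\infty,0)$. If $1-\alpha_j=e^{-N\beta_j}$ with $\beta_j\in[0,\infty]$, then $r^{-2-1/n}\log F_n(r\vec x,\vec\alpha)$ tends to $\Lambda\big(-\sum_j\beta_j\mathbf 1_{(x_j,x_{j-1})}\big)$.*

*(b) The vector $N^{-1}\big(\#(rx_j,\infty)\big)_{j\le k}$ satisfies a large deviation principle with speed $N^2$ and good rate function $\vec m\mapsto\inf\{I(\nu):\nu((x_j,\infty))=m_j\text{ for all }j\}$.*

Since $\zeta_m<rx$ means $\#(rx,\infty)<m$, part (b) governs the joint law of $k$ particles whose indices are of order $N$.

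For $n=2$ the matrices can be eliminated. On $\operatorname{Im}z\ge0$ let
$$u_0=\tfrac45\operatorname{Re}\big(e^{-3\pi i/4}z^{5/4}\big),\qquad v_0=\tfrac45\operatorname{Re}\big(e^{3\pi i/4}z^{5/4}\big).$$

**Theorem 1.5.** *Let $P=\lambda^4$.*

*(a) We have*
$$\Lambda(f)=\frac1\pi\inf\int_{\operatorname{Im}z>0}\big(|\nabla u|^2+|\nabla v|^2-|\nabla u_0|^2-|\nabla v_0|^2\big).$$
*The infimum is over locally bounded $H^1_{\rm loc}$ pairs on the closed half-plane that equal $(u_0,v_0)$ outside a compact set and satisfy $u\le\min(v,-f/2)$ on $\mathbb R$.*

*(b) Let $b,s>0$, let $t(\kappa)=\kappa^4+\frac{16}3b\kappa^3+6b^2\kappa^2$, and define $\kappa_0>0$ by $t(\kappa_0)=s$. Then*
$$\lim_{r\to\infty}r^{-5/2}\log\mathbb E\prod_j\frac1{1+e^{\pi br^{1/4}(\zeta_j+rs)}}=-\frac b2\int_0^{\kappa_0}\big(s-t(\kappa)\big)^2d\kappa .$$

**Remark 1.6.** The expectation in (b) is the finite temperature determinant of [4, 16]. As $b\to\infty$ the right side tends to $-\frac{2\sqrt6}{45}s^{5/2}$, which agrees with the zero temperature exponent of [7].

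For $n=1$, Definition 1.1 is the scalar obstacle problem dual to the logarithmic energy. For general $n$, a field commuting with its derivatives is a map into the cone over the Tits building of $\mathrm{GL}_n$. We do not use this language. The link between WKB asymptotics and harmonic maps to buildings is due to Katzarkov, Noll, Pandit and Simpson [14]. We obtain only leading orders, and for $n\ge3$ we do not solve the variational problem explicitly.

**Remark 1.7.** The proof rests on an exact formula for $\log Z_N(f)$ as the infimum of a functional. This is Donaldson's functional [12], or the Wess–Zumino–Witten action in triangular coordinates (Gawędzki and Kupiainen [21]). Its and Prokhorov [22] had related tau functions to classical actions. The passage from Theorem 1.2 to Theorem 1.3 follows the scheme of Berman [1], with a finite rank commutator bound in the spirit of Breuer and Duits [6].

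Section 2 sets up a $2n\times2n$ Riemann–Hilbert problem and proves bounds on its solution. Section 3 contains the exact variational formula, and in Section 4 we pass to the limit and prove Theorem 1.2. Theorem 1.3 and Corollary 1.4 are proved in Section 5, and Theorem 1.5 in Section 6. Throughout, $N$ is large, the constants $C$ do not depend on $N$, and $D_\rho=\{|z|<\rho\}$.

## 2. $Z_N(f)$ and its Riemann–Hilbert problem

The functions $\varphi_c$ solve $P(iN^{-1}\partial_z)\varphi+z\varphi=0$. The coefficients of the polynomial $(P(is)-P(it))/(s+t)$ form a real skew-symmetric matrix, which is anti-triangular and invertible. A fixed real change of basis brings it to
$$J=\begin{pmatrix}0&\Xi\\-\Xi&0\end{pmatrix},$$
where $\Xi$ is the anti-diagonal unit matrix. Let $\vec\varphi$ be the vector $(N^{-j}\varphi^{(j)})_{0\le j<2n}$ in the new basis. Then $\vec\varphi\,'=NB(z)\vec\varphi$, where $B=B_0+zB_1$ is independent of $N$ and has eigenvalues $i\lambda_j$. For two solutions, Lagrange's identity reads
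$$\frac d{dt}\big[\vec\varphi(z+t)^\top J\vec\psi(z'+t)\big]=N(z'-z)\,\varphi(z+t)\psi(z'+t).\tag{2.1}$$

If $z\in\Omega$ and $c$ is the steepest descent contour through $\lambda_j$, the saddle point method gives
$$\vec\varphi_c(z)=e^{N\Theta_j}\big(y_j+o(1)\big),\qquad B(z)y_j=i\lambda_jy_j,\quad y_j\ne0.\tag{2.2}$$
So these contours form a basis of $V$, and $\omega(c,c')=\vec\varphi_c^{\,\top}J\vec\varphi_{c'}$ is a symplectic form on $V$, independent of $z$.

**Lemma 2.1.** *The spaces $W$ and $W'=\{c\in V:c_k=0\text{ for }k<n\}$ are complementary and Lagrangian. Moreover $\omega(\gamma,c)=i\sum_{k\le n}c_k$.*

*Proof.* A ray in the open upper or lower half-plane contributes $O(1/|t|)$ to $\vec\varphi_c(z+t)$ as $t\to+\infty$ or $t\to-\infty$, respectively. If $\operatorname{Im}z<0$, we may rotate $\Sigma_n$ onto $\mathbb R_-$, and its contribution is then in $L^2(dt)$ by Plancherel's theorem. The same holds for $\Sigma_0$ and $\mathbb R_+$ if $\operatorname{Im}z>0$. Thus $\vec\varphi_c(z+\cdot)$ is in $L^2(\mathbb R_+)$ for $c\in W$, and in $L^2(\mathbb R_-)$ for $c\in W'$ and $\operatorname{Im}z<0$. The first claim follows.

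Represent $\gamma$ by a contour $\Gamma$ in the upper half-plane, and let $\mathcal C(\mu)=\int_\Gamma e^{iN\theta(\lambda)}(\lambda+\mu)^{-1}d\lambda$. Integration by parts gives
$$\omega(\gamma,c)=\frac N{2\pi}\int_c\int_\Gamma\frac{P(\lambda)-P(\mu)}{i(\lambda+\mu)}e^{iN(\theta(\lambda)+\theta(\mu))}d\lambda\,d\mu=\frac1{2\pi}\int_c\big(e^{iN\theta}\mathcal C\big)'d\mu .$$
Since $\theta$ is odd, $e^{iN\theta}\mathcal C$ jumps by $-2\pi i$ when $\mu$ crosses $-\Gamma$ upwards. The net number of such crossings is $\sum_{k\le n}c_k$. ∎

Complete the basis of $W$ by a basis of $W'$ so that $\omega$ has matrix $J$. The corresponding columns $\vec\varphi_c$ form an entire matrix $\Phi$ with $\Phi^\top J\Phi=J$. Put
$$a=\Phi e_1,\qquad E=-ie_1e_{2n}^\top,\qquad \Psi_0=\begin{cases}\Phi(1+E),&\operatorname{Im}z>0,\\ \Phi,&\operatorname{Im}z<0.\end{cases}$$
By Lemma 2.1, $1+E$ acts on $W'$ by replacing $[n]$ with $[0]$. Hence, for every non-real $z$, the first $n$ columns of $\Psi_0(z+\cdot)$ are in $L^2(\mathbb R_+)$ and the last $n$ are in $L^2(\mathbb R_-)$. Also $\Phi E\Phi^{-1}=-iaa^\top J$, and (2.1) gives
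$$K(x,y)=\frac{a(x)^\top Ja(y)}{2\pi(x-y)} .$$

The transform $\mathcal Tp(x)=\sqrt{N/2\pi}\int e^{iN\theta(\lambda;x)}p(\lambda)d\lambda$ is unitary on $L^2(\mathbb R)$. The operator $\mathbb K$ with kernel $K$ is the orthogonal projection onto $\mathcal H=\mathcal TH^2_+$, where $H^2_\pm$ are the Hardy spaces of the two half-planes. With $w=e^{Nf}$ and $g=w-1$,
$$Z_N(f)=\det(1+\mathbb Kg\mathbb K).$$

Now let $f\in C_c^\infty$.

**Riemann–Hilbert Problem 2.2.** *Find $\Psi$, analytic on $\mathbb C\setminus\mathbb R$, such that $\Psi_+=\Psi_-(1+wE)$ on $\mathbb R$ and $Y:=\Psi\Psi_0^{-1}=1+Y_1/z+O(z^{-2})$ at infinity.*

Since $Z_N(f)>0$, the theory of integrable operators [13] gives the solution. Let $a_w=(1+\mathbb Kg)^{-1}a$, an entire vector function. Then
$$Y(z)=1-\frac1{2\pi}\int\frac{g\,a_wa^\top J}{x-z}\,dx,\qquad \Psi e_1=a_w,\tag{2.3}$$
and $\mathbb K(1+g\mathbb K)^{-1}$ has kernel
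$$K_w(x,y)=\frac{a_w(x)^\top Ja_w(y)}{2\pi(x-y)}.\tag{2.4}$$
The matrix $\Psi$ is smooth up to $\mathbb R$ from either side. It is symplectic, because $\Psi_0$ and the jump are.

**Lemma 2.3.** *Fix $\rho>0$.*

*(a) Every $\phi\in\mathcal H$ is entire, with $\sup_{D_\rho}|\phi|\le e^{CN}\|\phi\|$. Also $\int_M^\infty K(x,x)dx\le e^{N(C-M)}$, uniformly in $M\ge0$.*

*(b) Fix $M\ge0$. If $A\subset[-\rho,\rho]$ is an interval of length $\delta\le\frac12$, then $\log Z_N(M\mathbf 1_A)\le CN^2/\log(1/\delta)+CN$. In particular, $|\log Z_N(f)|\le CN^2$ for bounded, compactly supported $f$.*

*(c) $\|\phi\|^2\le e^{CN}\int_{-\infty}^{-\rho}|\phi|^2$ for all $\phi\in\mathcal H$.*

*Proof.* Moving the contour up by $i$ gives $|\varphi_\gamma(z+t)|\le e^{N(C-t)}$ for $z\in D_\rho$ and $t\ge0$. This implies (a).

If $\phi$ vanishes to order $k$ at the centre of $A$, then $|\phi|\le e^{CN}\delta^k\|\phi\|$ on $A$. So the $(k+1)$-th eigenvalue of $\mathbb K\mathbf 1_A\mathbb K$ is at most $e^{CN}\delta^{2k}$. Summing over $k$ gives the first part of (b). The second part follows from Hölder's and Jensen's inequalities.

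For (c), let $\|\phi\|=1$ and $\epsilon=\|\phi\|_{L^2(-\infty,-\rho)}$. By (a) there is a fixed $\rho'>\rho$ with $\|\phi\|_{L^2(\rho',\infty)}\le\frac12$. There is $L>1$ such that $\|p\|_{L^2(-\rho,\rho')}\le L^{k+1}\|p\|_{L^2(-\rho-1,-\rho)}$ for polynomials of degree $k$. By (a) on a large disc, the Taylor polynomial of $\phi$ of degree $k$ approximates $\phi$ on $[-\rho-1,\rho']$ within $e^{CN}(2L)^{-k}$. Taking $k$ to be a large multiple of $N$, we get $1\le\epsilon+L^{k+1}\epsilon+\frac34$. ∎

Although $w$ may be exponentially large or small, the following bounds are polynomial.

**Proposition 2.4.** *Let $f\in C_c^\infty$ be supported in $A=[-\rho,\rho]$. Then*
$$\sup_Aw|a_w|^2\le N^C,\qquad\int_{D_\rho}|\Psi'\Psi^{-1}|^2\le N^C,\qquad\sup_{\mathbb C}|Y^{\pm1}|\le e^{CN}.$$

*Proof.* Let $M=\sup|f|$. Each component of $a$ is $\mathcal Tp$ for a fixed polynomial $p$, the integral being taken along $\Sigma_0-\Sigma_n$. For a constant $L\geq 1$ let
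$$\beta_\pm(\lambda)=\Big(\frac\lambda{\lambda\pm iL}\Big)^{\lceil N\rceil},\qquad p_\pm=\beta_\pm\cdot\big(\text{polynomial part of }p/\beta_\pm\text{ at }\infty\big).$$
The polynomial part has coefficients $O(N^C)$, and $|\beta_\pm|\le1$ on $\mathbb R$. The difference $p_\pm-p$ has its only pole at $\mp iL$, and it is $O(N^C/|\lambda|)$ for $|\lambda|\ge2LN$. So $p_\pm-p\in H^2_\pm$, with norm at most $N^C$.

On the contour, $|\beta_\pm|\le(C|\lambda|/L)^{\lceil N\rceil}$. For $x\in A$ we also have $|e^{iN\theta}|\le\exp N(C-|\lambda|^{2n+1}/C)$ there. Taking $L$ large, we obtain vectors $a^\pm$, with components $\mathcal Tp_\pm$, such that
$$a^+-a\in\mathcal H,\qquad a^--a\in\mathcal H^\perp,\qquad\|a^\pm-a\|\le N^C,\qquad\sup_A|a^\pm|\le e^{-(2M+1)N}.$$
Membership is understood componentwise.

Now $a_w-a=-\mathbb Kga_w\in\mathcal H$ and $wa_w-a=(1-\mathbb K)ga_w\in\mathcal H^\perp$. So $\phi=a_w-a^+$ lies in $\mathcal H$ and is orthogonal to $wa_w-a^-$. This says $\int w|\phi|^2=\langle\phi,a^--wa^+\rangle$, whence
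$$\|w^{1/2}\phi\|\le\|w^{-1/2}(a^--wa^+)\|\le N^C .$$
Therefore $\int_Aw|a_w|^2\le N^C$ and $\|a_w-a\|\le e^{CN}$.

By Lemma 2.3(a), $|a_w|\le e^{CN}$ on discs, and (2.3) gives the bound on $Y^{\pm1}$. Also, a polynomial $p$ of degree $k\le CN$ approximates $a_w$ on $A$ within $e^{-MN}$. Apply the inequality $\sup_U|p|^2\le(k+1)^2|U|^{-1}\int_U|p|^2$ on intervals $U$ of length $1/N$, where $w$ varies by a bounded factor. This gives $\sup_Aw|a_w|^2\le N^C$.

Next, the entries of $2\pi Y_1J^{-1}$ are, up to complex conjugation,
$$\langle ga_{w,j},a_k\rangle=\langle ga_{w,j},a_k^+\rangle+\langle a_j^+-a_j,a_k^+-a_k\rangle+\langle\phi_j,a_k^+-a_k^-\rangle .$$
Here we used $\mathbb Kga_w=a-a_w$ and $\phi_j\perp a_k^--a_k$. Each term is $O(N^C)$. Finally, Liouville's theorem gives
$$\Psi'\Psi^{-1}=NB(z)+N[Y_1,B_1]-\frac1{2\pi}\int\frac{w'a_wa_w^\top J}{x-z}\,dx .$$
The density is $O(N^C)$, and the Cauchy transform is uniformly bounded from $L^2(\mathbb R)$ to $L^2$ of horizontal lines. This proves the remaining bound. ∎

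## 3. A variational formula for $Z_N(f)$

For a positive matrix $h$, let $\operatorname{chol}h$ be the upper triangular matrix $R$ with positive diagonal such that $h=R^*R$. If $h$ is symplectic then so is $R$, by uniqueness. For a field of such triangular matrices define
$$\mathcal L(R)=|X|^2+|X_d|^2,\qquad X=\bar\partial R\,R^{-1},$$
where $X_d$ is the diagonal part of $X$. Put $h_0=\Psi_0^*\Psi_0$ and $R_0=\operatorname{chol}h_0$.

If $\Psi=QR$ is holomorphic and $Q$ is unitary, then $X=-Q^*\bar\partial Q$, and so
$$Q^*\Psi'\Psi^{-1}Q=X^*+\partial R\,R^{-1}.\tag{3.1}$$

**Lemma 3.1.** *Let $G_t$ be a $C^1$ family of invertible Lipschitz matrix functions, varying only on a compact set. Assume that $X=\bar\partial G\,G^{-1}$ and $\xi=\dot GG^{-1}$ are upper triangular, and that $\xi$ has real diagonal. Then, with $H=G^*G$,*
$$\frac d{dt}\int\big(|X|^2+|X_d|^2\big)=\int\operatorname{Tr}\big(\bar\partial(H^{-1}\dot H)\,H^{-1}\partial H\big).$$

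*Proof.* Put $\psi=\xi+\xi^*$, $Z=\partial G\,G^{-1}$ and $\langle A,A'\rangle=\operatorname{Tr}A^*A'$. The right side equals $\int\operatorname{Tr}\big((\bar\partial\psi+[\psi,X])(X^*+Z)\big)$. The identity $\bar\partial Z-\partial X=[X,Z]$ holds weakly, and it turns the terms containing $Z$ into $\int\operatorname{Tr}(\partial\psi\,X)$.

By triangularity $\langle X,\bar\partial\xi^*\rangle=\langle X_d,\bar\partial\xi\rangle$. Also, $\langle X,[\xi^*,X]\rangle$ is the complex conjugate of $\langle X,[\xi,X]\rangle$. So the right side is
$$2\operatorname{Re}\int\Big(\langle X+X_d,\bar\partial\xi\rangle+\langle X,[\xi,X]\rangle\Big).$$
This is the left side, since $\dot X=\bar\partial\xi+[\xi,X]$ and $[\xi,X]_d=0$. ∎

Let $\mathcal D(H)=\int_{\mathbb C}\mathcal L(\operatorname{chol}H)\ge0$. Suppose $\sigma$ is Hermitian and Lipschitz, with $\sigma=O(z^{-1})$ and $\nabla\sigma=O(z^{-2})$. Apply the lemma to $e^{t\sigma}$ after a cutoff, and then remove the cutoff. In an eigenbasis of $\sigma$ we get
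$$\mathcal D(e^\sigma)=\int\sum_{j,k}|(\partial\sigma)_{jk}|^2\int_0^1(1-\tau)e^{\tau(\sigma_k-\sigma_j)}d\tau .\tag{3.2}$$

A *competitor* is an upper triangular field $R$ with positive diagonal such that:

- $R^{\pm1}$ are bounded and $H^1$ on bounded parts of each half-plane;
- $R_+=R_-(1+wE)$ on $\mathbb R$;
- $R=R_0$ outside a compact set.

We set
$$\mathcal E(R)=\int_{\mathbb C\setminus\mathbb R}\big(\mathcal L(R)-\mathcal L(R_0)\big),\qquad H=(R\Psi^{-1})^*(R\Psi^{-1}).$$
The matrix $H$ has no jump on $\mathbb R$, and it equals $(YY^*)^{-1}$ near infinity. Conversely, any positive Lipschitz $H$ with this behaviour at infinity defines the competitor $\operatorname{chol}(\Psi^*H\Psi)$.

**Proposition 3.2.** *For $f\in C_c^\infty$ and every competitor $R$,*
$$\mathcal E(R)=2\pi\log Z_N(f)+\mathcal D(H).$$

*Proof.* By mollifying $H$ on a compact set, we may assume it is Lipschitz. Join two such $H$ by a segment. Lemma 3.1, applied to $G=R\Psi^{-1}$ and to $G=\operatorname{chol}H$, shows that $\mathcal E$ and $\mathcal D$ have the same derivative along it. So $\mathcal E(R)-\mathcal D(H)$ depends only on the weight.

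Denote this number by $C(\tau)$ for the weight $w_\tau=1+\tau g$, $0\le\tau\le1$. Then $C(0)=0$. Fix $\tau_0$, and write $\Psi$, $Y$, $w$ for the objects at $\tau_0$. Take the competitor $R$ with $H=(YY^*)^{-\chi(z/\rho)}$, where $\chi$ is smooth, vanishes on $D_1$ and equals $1$ outside $D_2$. On $D_\rho$ we have $\Psi=QR$ with $Q$ unitary. Let $\eta(y)$ be a compactly supported cutoff with $\eta(0)=1$. For large $\rho$,
$$R_\tau=R\big(1+(\tau-\tau_0)g(x)\eta(y)\mathbf 1_{y>0}E\big)$$
is a competitor for $w_\tau$ that differs from $R$ only inside $D_\rho$.

By (3.1), $\langle X,RER^{-1}\rangle=\operatorname{Tr}(E\Psi^{-1}\Psi')=-ia_w^\top Ja_w'$ on $D_\rho$. This function is holomorphic, and by (2.4) it equals $2\pi iK_w(x,x)$ on $\mathbb R$. Hence, at $\tau_0$,
$$\frac d{d\tau}\mathcal E(R_\tau)=2\operatorname{Re}\int_{y>0}\bar\partial\big(-ig\eta\,a_w^\top Ja_w'\big)=2\pi\int gK_w(x,x)\,dx=2\pi\frac d{d\tau}\log\det(1+\tau\mathbb Kg\mathbb K).$$

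The disc $D_\rho$ does not contribute to $\frac d{d\tau}\mathcal D(H_\tau)$, because $H=1$ there at $\tau_0$. Outside it, $\nabla H_\tau$ and its $\tau$-derivative are $O(z^{-2})$, uniformly in $\rho$. So $\frac d{d\tau}\mathcal D(H_\tau)=O(\rho^{-2})$. Since $C(\tau)$ does not depend on $\rho$, we may let $\rho\to\infty$ and integrate in $\tau$. ∎

## 4. The logarithmic asymptotics of $Z_N(f)$

We give the positive matrices the metric $|dh|_{\mathcal P}=\frac12|h^{-1/2}dh\,h^{-1/2}|$. It is invariant under $h\mapsto G^*hG$ and has nonpositive curvature [2, Chapter 6]. We use three standard facts.

First, $|\nabla(G^*G)|_{\mathcal P}\le|\nabla G\,G^{-1}|$. If $R$ is triangular with diagonal entries $e^{r_j}$, then
$$|\nabla(R^*R)|_{\mathcal P}^2=\sum_j|\nabla r_j|^2+\tfrac12\big|(\nabla R\,R^{-1})_{\rm off}\big|^2.\tag{4.1}$$

Second, in an eigenbasis of $S$ one has $|de^{2S}|^2_{\mathcal P}=\sum|dS_{jk}|^2\big(\frac{\sinh(s_j-s_k)}{s_j-s_k}\big)^2$. Hence
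$$|\nabla e^{2NS}|_{\mathcal P}^2\ge N^2|\nabla S|^2+\tfrac13N^4|[S,\nabla S]|^2,\tag{4.2}$$
with equality if $[S,\nabla S]=0$. In particular $\operatorname{dist}(e^{2NS},e^{2NS'})\ge N|S-S'|$.

Third, if $h_\chi$ is the point at fraction $\chi\in[0,1]$ of the geodesic from $h$ to $h'$, then
$$|\nabla h_\chi|_{\mathcal P}\le|\nabla h|_{\mathcal P}+|\nabla h'|_{\mathcal P}+\operatorname{dist}(h,h')|\nabla\chi|.\tag{4.3}$$

For an $n\times n$ matrix $T$, let $\widehat T=\operatorname{diag}(T,\Xi T^{-\top}\Xi)$. It is symplectic, and it is upper triangular when $T$ is.

**Proposition 4.1.** *The field $S_0$ extends to a locally Lipschitz function on $\mathbb C$, with $[S_0,\nabla S_0]=0$ a.e. and $\ell_\gamma(S_0)\le0$ on $\mathbb R$. Its eigenvalues are the $\operatorname{Re}\Theta_j$ with $\operatorname{Im}\lambda_j>0$. Moreover,*
$$\operatorname{dist}\big(h_0,\widehat{e^{2NS_0}}\big)=o(N)\ \text{ locally uniformly},\qquad N^{-2}\mathcal L(R_0)\to|\nabla S_0|^2\ \text{ in }L^1_{\rm loc}.$$

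*Proof.* Let $U$ be the entire matrix formed by the first $n$ columns of $\Psi_0$. For $z\in\Omega$, choose a basis of $W$ in echelon form with respect to the steepest descent contours, ordered by $\operatorname{Re}\Theta_j$. Then (2.2) gives $\operatorname{dist}(U^*U,e^{2NS_0})=O(1)$. Since $U'=NBU$, the map $U^*U$ is locally $CN$-Lipschitz. By (4.2), $S_0$ is locally Lipschitz. Its eigenprojections are locally constant on $\Omega$, so it commutes with its derivatives.

Let $q(y)=y^\top J\bar y/2i$. By (2.1), if $\vec\varphi$ is a combination of the first $n$ columns of $\Psi_0$, or of the last $n$, then respectively
$$q(\vec\varphi(z))=N\operatorname{Im}z\int_0^\infty|\varphi(z+t)|^2dt\qquad\text{or}\qquad q(\vec\varphi(z))=-N\operatorname{Im}z\int_{-\infty}^0|\varphi(z+t)|^2dt .$$
In the variable $Nt$ the differential equation has bounded coefficients. So the part $|t|\le1/N$ of each integral is at least $|\vec\varphi(z)|^2/(CN)$. Hence the two column spaces make an angle of at least $|\operatorname{Im}z|/C$. Since $q(y_j)$ has the sign of $\operatorname{Im}z/\operatorname{Im}\lambda_j$, we also see that the leading saddle points for $W$ are those with $\operatorname{Im}\lambda_j>0$.

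Because $R_0$ is symplectic, we can write $R_0=\begin{pmatrix}1&b\\0&1\end{pmatrix}\widehat T_0$ with $T_0=\operatorname{chol}(U^*U)$. The angle bound gives $|b|\le C/|\operatorname{Im}z|$. So $\operatorname{dist}(h_0,\widehat{e^{2NS_0}})=O(1)$ at each point of $\Omega$. Both maps are locally $CN$-Lipschitz on each closed half-plane, and the uniform bound $o(N)$ follows. Proposition 2.4 with $f=0$ gives $|U\gamma|\le N^C$ on compact subsets of $\mathbb R$, so $\ell_\gamma(S_0)\le0$ there.

Finally, write $\Psi_0=Q_0R_0$. By (3.1), $\mathcal L(R_0)/N^2$ is the squared norm of the strictly lower part of $Q_0^*BQ_0$, plus half the squared norm of its diagonal. It is therefore locally bounded.

Let $z\in\Omega$ and $k\le n$. The echelon argument shows that the span of the first $k$ columns of $\Psi_0$ converges to a span of eigenvectors of $B$. The remaining spaces of the flag are the $J$-orthogonals of these, so the limiting flag is $B$-invariant. Thus
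$$\mathcal L(R_0)/N^2\to\tfrac12\sum_{j=1}^{2n}|\lambda_j|^2=\sum_{\operatorname{Im}\lambda_j>0}|\Theta_j'|^2=|\nabla S_0|^2 .\qquad∎$$

The next two proofs use the same device. Let $\Delta=\operatorname{diag}(\delta^{-1},\delta^{-2},\dots)$ with $\delta\le1$. Replacing $R$ by $\Delta R$ leaves the diagonal of $\nabla R\,R^{-1}$ unchanged and multiplies the other entries by at most $\delta$. It moves $R^*R$ by a distance $O(\log(1/\delta))$ and preserves the jump condition.

**Proposition 4.2.** *For $f\in C_c^\infty$, $\ \limsup N^{-2}\log Z_N(f)\le\Lambda(f)$.*

*Proof.* Let $S$ be admissible. Choose $\rho$ so that $S=S_0$ and $f=0$ outside $D_{\rho-1}$. Let $T=\operatorname{chol}e^{2NS}$, with diagonal entries $e^{r_j}$. By (4.1) and (4.2),
$$\sum_{j\le n}|\nabla r_j|^2\le N^2|\nabla S|^2,\qquad|\nabla T\,T^{-1}|\le CN|\nabla S| .$$
Since $e^{r_1}=|e^{NS}\gamma|\le e^{N\ell_\gamma(S)}$, we have $Nf+2r_1\le0$ on $\mathbb R$.

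Let $\eta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $z=x+iy$ put
$$m=w(x)\,\eta\big(Nf(x)+2r_1(z)\big)\mathbf 1_{y>0},\qquad R_1=\Delta\widehat T(1+mE).$$
Then $R_1$ has the required jump. We have $\widehat TE\widehat T^{-1}=e^{2r_1}E$, and $we^{2r_1}\le e$ on the support of $m$. Therefore $|m|e^{2r_1}\le C$ and $|\nabla m|e^{2r_1}\le C(N+|\nabla r_1|)$. It follows that
$$\mathcal L(R_1)\le N^2|\nabla S|^2+C\delta^2N^2(1+|\nabla S|^2).$$

Fix $\delta,\epsilon\in(0,1)$. On the annulus $\rho\le|z|\le\rho+\epsilon$, the maps $R_1^*R_1$ and $h_0$ are $CN$-Lipschitz in each half-plane. They are at distance $o(N)$, by Proposition 4.1. Join them across the annulus by geodesics, with $\chi=(|z|-\rho)/\epsilon$. The jump is an isometry, so it is preserved.

We obtain a competitor $R$. By (4.1) and (4.3), the annulus contributes at most $N^2(C\epsilon+o(1))$ to $\mathcal E(R)$. Propositions 3.2 and 4.1 now give
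$$2\pi\limsup N^{-2}\log Z_N(f)\le\int\big(|\nabla S|^2-|\nabla S_0|^2\big)+C\delta^2+C\epsilon .$$
Let $\delta,\epsilon\to0$. ∎

**Proposition 4.3.** *For $f\in C_c^\infty$, $\ \liminf N^{-2}\log Z_N(f)\ge\Lambda(f)$.*

*Proof.* We first cut off the solution of the Riemann–Hilbert problem at a radius independent of $N$. Let $\operatorname{supp}f\subset D_{\rho_0}$ and $\sigma=-\log(YY^*)$. By Proposition 2.4, $|\sigma|\le C_0N$, where $C_0$ depends only on $f$ and $P$.

Given $\epsilon>0$, there are radii $\rho_0<\rho_1<\rho_2$ and smooth cutoffs $\eta,\chi$ with Dirichlet integrals at most $\epsilon$. Here $\eta$ rises from $0$ to $1$ between $\rho_0$ and $\rho_1$, and $\chi$ does so between $\rho_1$ and $\rho_2$. Put
$$\mathcal Q=\operatorname{Tr}\big(\bar\partial\sigma\,e^{-\sigma}\partial e^\sigma\big)=\sum_{j,k}|(\partial\sigma)_{jk}|^2\int_0^1e^{\tau(\sigma_k-\sigma_j)}d\tau .$$
Outside $D_{\rho_0}$ the matrix $Y$ is holomorphic, so $\bar\partial(e^{-\sigma}\partial e^\sigma)=0$. Testing this equation with $\eta^2\sigma$ gives
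$$\int\eta^2\mathcal Q=-2\int\eta\,\bar\partial\eta\,\operatorname{Tr}(\sigma\partial\sigma)\le\int\eta|\nabla\eta||\sigma|\mathcal Q^{1/2}.$$
Hence $\int\eta^2\mathcal Q\le\epsilon C_0^2N^2$. Since $\chi^2\int_0^1(1-\tau)e^{\tau\chi u}d\tau\le\int_0^1e^{\tau u}d\tau$, formula (3.2) yields
$$\mathcal D(e^{\chi\sigma})\le\int\big(\eta^2\mathcal Q+|\sigma|^2|\nabla\chi|^2\big)\le2\epsilon C_0^2N^2 .$$

Let $h=\Psi^*e^{\chi\sigma}\Psi$, $R=\operatorname{chol}h$ and $D=D_{\rho_2+1}$. By Proposition 3.2,
$$\int_D\mathcal L(R)\le2\pi\log Z_N(f)+\int_D\mathcal L(R_0)+2\epsilon C_0^2N^2=O(N^2).\tag{4.4}$$
The matrix $h$ lies on the geodesic from $\Psi^*\Psi$ to $h_0$. So Proposition 2.4 and (4.3) give $\int_{D\setminus\mathbb R}|\nabla h|^2_{\mathcal P}\le N^C$, and $|h^{\pm1}|\le e^{CN}$ on $D$. Also $h_{11}\le\max(|a_w|^2,|a|^2)$, with $h_{11}=|a_w|^2$ on the support of $f$. Hence $wh_{11}\le N^C$ on $D\cap\mathbb R$.

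Let $T$ be the upper left $n\times n$ block of $R$, with diagonal entries $e^{r_j}$. It has no jump on $\mathbb R$. Since $R$ is symplectic, its other diagonal entries are the $e^{-r_j}$, and so $\mathcal L(R)\ge\sum_{j\le n}|\nabla r_j|^2$. Define $S_N$ by
$$e^{2NS_N}=(\Delta T)^*(\Delta T),\qquad\delta=N^{-C_1},$$
with $C_1$ large. By (4.1) and (4.2),
$$\int_D\Big(N^2|\nabla S_N|^2+\tfrac13N^4|[S_N,\nabla S_N]|^2\Big)\le\int_D\mathcal L(R)+1.\tag{4.5}$$

Thus $S_N$ is bounded in $L^\infty(D)\cap H^1(D)$. Pass to a subsequence that realises the lower limit and along which $S_N\to S$ weakly in $H^1$, a.e. on $D$, and a.e. on $D\cap\mathbb R$. By (4.5), $[S,\nabla S]=0$. By Proposition 4.1, $S=S_0$ on $D\setminus D_{\rho_2}$, and we extend $S$ by $S_0$.

On $D\cap\mathbb R$ we have $w|e^{NS_N}\gamma|^2\le N^C$. On the other hand, $S_N(x)\to S(x)$ implies
$$\liminf N^{-1}\log|e^{NS_N(x)}\gamma|\ge\ell_\gamma(S(x)),$$
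by convergence of spectral projections. So $S$ is admissible. Now (4.4), (4.5), Proposition 4.1 and weak lower semicontinuity give
$$2\pi\Lambda(f)\le2\pi\liminf N^{-2}\log Z_N(f)+2\epsilon C_0^2 .\qquad∎$$

*Proof of Theorem 1.2.* The case $f\in C_c^\infty$ is settled. Both $\Lambda$ and $Z_N$ are increasing in $f$.

Suppose next that $|f|\le M$ and that $f$ has compact support. Fix $\tau\in(0,1)$. Choose smooth $f_-\le f\le f_+$, bounded by $M+1$ and supported in a fixed interval, with $f_+-f_-\le\tau$ outside intervals of length $\delta$ around the discontinuities. By convexity,
$$\Lambda(f_+)\le(1-\tau)\Lambda(f_-)+\tau\Lambda\big(f_-+(f_+-f_-)/\tau\big).$$
By Lemma 2.3(b) and Hölder's inequality, the last value of $\Lambda$ is bounded independently of $\tau$ once $\delta$ is small enough. So $\Lambda(f_+)-\Lambda(f_-)\le C\tau$, and the theorem holds for $f$.

In general, let $f_M=\max(f,-M)\mathbf 1_{(-\infty,M]}$, so that $f_M\ge f$ for large $M$. By Lemma 2.3(c), $\mathbb Ke^{Nf}\mathbb K\ge e^{-CN}$ on $\mathcal H$. With Lemma 2.3(a), this gives
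$$0\le\log\frac{Z_N(f_M)}{Z_N(f)}\le e^{CN}\int\big(e^{Nf_M}-e^{Nf}\big)K(x,x)\,dx\le e^{N(C'-M)},$$
with $C'$ independent of $M$. Thus $N^{-2}\log Z_N(f)\to\Lambda(f_M)$ for every large $M$.

Finally, a field admissible for $f$ is admissible for $f_M$ when $M$ is large, since it is locally bounded and $\ell_\gamma(S_0)\le0$. Hence $\Lambda(f)=\lim_M\Lambda(f_M)$. ∎

## 5. The large deviation principle

*Proof of Theorem 1.3.* Let $f,\psi\in C_c^\infty$, and let $\Pi$ be the orthogonal projection onto $w^{1/2}\mathcal H$. Its kernel is $w(x)^{1/2}K_w(x,y)w(y)^{1/2}$. Differentiating the determinant twice gives
$$\frac{d^2}{dt^2}\Big|_{t=0}N^{-2}\log Z_N(f+t\psi)=\tfrac12\|[\psi,\Pi]\|_{HS}^2 .$$
By (2.4), the commutator $[(x-z)^{-1},\Pi]$ has rank at most $2n$. Its operator norm is at most $2/|\operatorname{Im}z|$.

Write $\psi(x)=\pi^{-1}\int\bar\partial\tilde\psi(z)(x-z)^{-1}d^2z$, where $\tilde\psi$ is a compactly supported extension with $|\bar\partial\tilde\psi|\le C|\operatorname{Im}z|$. This bounds $\|[\psi,\Pi]\|_{HS}$ independently of $N$ and $f$. Hence $t\mapsto\Lambda(f+t\psi)$ is differentiable.

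The laws of $\nu_N$ are exponentially tight, by Lemma 2.3(b). We now use [11, Corollary 4.6.14]. It states that an exponentially tight family on a locally convex Hausdorff space satisfies a large deviation principle if its limiting logarithmic moment generating function is finite and Gateaux differentiable. The good rate function is then the Legendre transform.

We apply this to the space of distributions with its weak-$*$ topology. The positive measures form a closed subset, on which the induced topology is the vague one. The zeros of $I$ are the subgradients of $\Lambda$ at $0$, so there is exactly one. It is the limit of the mean measures, because derivatives of convex functions converge where the limit is differentiable. ∎

*Proof of Corollary 1.4.* The limits in (a) are cases of Theorem 1.2. Here $\nu_0=\pi^{-1}|x|^{1/(2n)}\mathbf 1_{x<0}\,dx$, by the oscillatory asymptotics of $\mathrm{Ai}_n$ (see [16]). If $\psi\le0$ is smooth, nonzero and supported in $A\cap(-\infty,0)$, then $\Lambda(-\infty\cdot\mathbf 1_A)\le\Lambda(t\psi)<0$ for small $t>0$.

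For (b), fix $x$ and choose $\psi_l\in C_c^\infty$ with
$$0\le\mathbf 1_{(x,\infty)}-\psi_l\le\chi_l:=\mathbf 1_{(x,x+1/l)}+\mathbf 1_{(l,\infty)} .$$
We use Lemma 2.3(a) and (b), the Cauchy–Schwarz inequality, and the bound $\log Z_N(f)\le\int(e^{Nf}-1)K(y,y)dy$. They give, for every $M$,
$$\lim_{l\to\infty}\limsup_{N\to\infty}N^{-2}\log Z_N(M\chi_l)=0 .$$
So $\int\psi_l\,d\nu_N$ is an exponentially good approximation of $\nu_N((x,\infty))$. Also $M\int\chi_l\,d\nu\le I(\nu)+o(1)$, so the approximation is uniform on the level sets of $I$. These are the hypotheses of the approximate contraction principle [11, Theorem 4.2.23], which gives (b). ∎

## 6. The case $n=2$

*Proof of Theorem 1.5(a).* For $\operatorname{Im}z\ge0$, both $S_0(z)$ and $S_0(\bar z)$ have eigenvalues $u_0(z)$ and $v_0(z)$. We have $v_0<u_0$ for $0<\arg z<4\pi/5$, and $u_0<v_0$ for $4\pi/5<\arg z\le\pi$. In each sector the eigenlines are constant.

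In the second sector the lower eigenline is $\mathbb C\gamma$, because $\ell_\gamma(S_0)\le0<v_0$ on $\mathbb R_-$. For the first sector, consider at $z=1$ the steepest descent contour through $e^{i\pi/4}$. It cannot meet the real axis, where $\operatorname{Re}i\theta=0$, or the imaginary axis, where $\operatorname{Im}i\theta=0$. So it is $\gamma_+=[0]-[1]$ up to sign, and it spans the lower eigenline in the first sector. In the reflected sector the lower eigenline is spanned by $\gamma_-=[1]-[2]$.

Let $\Pi_c$ be the orthogonal projection onto $c^\perp$. Given a pair $(u,v)$ as in the statement, define in the upper half-plane
$$S=\min(u,v)+(v-u)_+\Pi_\gamma+(u-v)_+\Pi_{\gamma_+}.$$
Define $S(\bar z)$ by the same formula with $\gamma_-$. The two definitions agree on $\mathbb R$. The field $S$ is admissible, and $|\nabla S|^2=|\nabla u|^2+|\nabla v|^2$.

Conversely, given an admissible $S$, put $v_\pm=\ell_{\gamma_\pm}(S)$ and $u_\pm=\operatorname{Tr}S-v_\pm$. These are the limits of $r_1/N$ and $r_2/N$ for $\operatorname{chol}e^{2NS}$, in an orthonormal basis starting with a multiple of $\gamma_\pm$. By (4.1) and (4.2), they are in $H^1_{\rm loc}$ and $|\nabla u_\pm|^2+|\nabla v_\pm|^2\le|\nabla S|^2$. Set
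$$(u,v)(z)=\tfrac12\big[(u_+,v_+)(z)+(u_-,v_-)(\bar z)\big].$$
This pair equals $(u_0,v_0)$ outside a compact set. For linearly independent $c,c'$, Hadamard's inequality gives $\ell_c+\ell_{c'}\ge\operatorname{Tr}S$. So on $\mathbb R$ we have $u\le v$ and $u\le\ell_\gamma(S)\le-f/2$. Convexity of the Dirichlet integral concludes the proof. ∎

*Proof of Theorem 1.5(b).* Let $f=f_s=-\pi b(x+s)_+$. We construct the minimiser. For $\operatorname{Im}\kappa\ge0$ put
$$\lambda(\kappa)=\kappa+\frac b2\log\frac{\kappa+\kappa_0}{\kappa-\kappa_0},\qquad z(\kappa)=x_0-\kappa^4-4b\kappa_0\kappa^2,\qquad x_0=-6b^2\kappa_0^2-\tfrac43b\kappa_0^3 .$$
Then $z(\pm\kappa_0)=-s$ and $z+\lambda^4=O(\kappa^{-2})$. Moreover $\operatorname{Re}\lambda$ has the sign of $\operatorname{Re}\kappa$, and $\operatorname{Im}\lambda\ge-\pi b/2$, with equality on $(-\kappa_0,\kappa_0)$. The function $\mathcal U(\kappa)=\operatorname{Re}\big(i\int_{\kappa_0}^\kappa\lambda\,dz\big)$ equals $-f(z(\kappa))/2$ for real $\kappa$.

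Each $z$ with $\operatorname{Im}z>0$ has two preimages $\kappa_\pm$ in the upper half-plane, with $\pm\operatorname{Re}\kappa_\pm>0$. Let $u=\mathcal U(\kappa_-)$ and $v=\mathcal U(\kappa_+)$. These functions are harmonic, with gradients $(-\operatorname{Im}\lambda,-\operatorname{Re}\lambda)$. The differences $u-u_0$ and $v-v_0$ are $O(|z|^{-1/4})$, with gradients $O(|z|^{-5/4})$.

Let $x_1=x_0+4b^2\kappa_0^2$. On the real line there are three cases:

- For $x<x_0$, $\kappa_-$ is real and $\kappa_+=i\tau$ with $\tau^2\ge4b\kappa_0$.
- For $x_0<x<x_1$, both preimages are imaginary and $|\kappa_+|>|\kappa_-|$.
- For $x>x_1$, $\kappa_+=-\bar\kappa_-$.

Thus $\pi\varrho:=\partial_y(u+v)$ is nonnegative and supported in $(-\infty,x_0]$, where $u=-f/2$. Likewise $-\partial_yv$ is nonnegative and supported in $[x_1,\infty)$, where $u=v$.

The constraints hold elsewhere too. For $x>x_0$ we have $\partial_xu\le\pi b/2$, so $u\le-f/2$. The function $\operatorname{Im}\lambda(i\tau)=\tau-b\arctan(\kappa_0/\tau)$ increases from $-\pi b/2$, and it is positive when $\tau^2\ge4b\kappa_0$. So $v-u$ decreases on $(-\infty,x_1)$, and $u\le v$.

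By Green's formula, the functional in (a) equals
$$\mathcal J=\frac1\pi\int\big(|\nabla(u-u_0)|^2+|\nabla(v-v_0)|^2\big)-\frac2\pi\int_{\mathbb R}\big((u-u_0)\partial_yu_0+(v-v_0)\partial_yv_0\big)dx .$$
For our pair the last integrand has compact support. Cutting off $(u-u_0,v-v_0)$ at a large radius gives admissible pairs, so $\Lambda(f_s)\le\mathcal J(u,v)$.

If $(\tilde u,\tilde v)$ is admissible for $f_{\tilde s}$, convexity and the support properties above give
$$\mathcal J(\tilde u,\tilde v)\ge\mathcal J(u,v)-\frac2\pi\int_{\mathbb R}\big((\tilde u-u)\partial_yu+(\tilde v-v)\partial_yv\big)dx\ge\mathcal J(u,v)+\int(f_{\tilde s}-f_s)\varrho\,dx .$$
Hence $\Lambda(f_{\tilde s})\ge\Lambda(f_s)+\int(f_{\tilde s}-f_s)\varrho$. Exchanging $s$ and $\tilde s$ and letting $\tilde s\to s$, we find
$$\frac d{ds}\Lambda(f_s)=-\pi b\int_{-s}^{x_0}\varrho\,dx=-b\int_0^{\kappa_0}\operatorname{Re}\lambda(\kappa)\,(4\kappa^3+8b\kappa_0\kappa)\,d\kappa=-b\big(\tfrac45\kappa_0^5+4b\kappa_0^4+4b^2\kappa_0^3\big).$$
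The last expression equals $-b\int_0^{\kappa_0}(s-t(\kappa))d\kappa$. By Jensen's inequality, $\Lambda(f_s)\to0$ as $s\to0$. So $\Lambda(f_s)$ is the right side of (b).

It remains to compare $e^{Nf}$ with $\tilde w=(1+e^{N\pi b(x+s)})^{-1}$. We have $e^{Nf}=\tilde we^k$, where $k=\log(1+e^{-N\pi b|x+s|})\ge0$. For $0<\tau<1$, Hölder's inequality gives
$$\mathbb E\prod_j\tilde w(\xi_j)\le Z_N(f)\le\Big(\mathbb E\prod_j\tilde w(\xi_j)\Big)^{1-\tau}\exp\Big(\tau\int(e^{k/\tau}-1)K(x,x)\,dx\Big).$$
Since $\mathrm{Ai}_2$ is bounded and decays at $+\infty$, we have $K(x,x)\le Cr(1+r|x|)$. So the last integral is $o(N^2)$. Let $N\to\infty$ and then $\tau\to0$. ∎
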